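\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\env}{\sigma_{\mathrm{env}}}
\DeclareMathOperator{\osc}{osc}

\title[Inhomogeneous cookie stacks]{Convergence of random walks with inhomogeneous cookie stacks to Brownian motion perturbed at extrema}
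\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60F17, 60K37}
\keywords{Excited random walk, stationary ergodic environment, Brownian motion perturbed at extrema, branching-like processes, martingale approximation}

\begin{document}

\begin{abstract}
We study one-dimensional excited random walks whose cookie stacks need not be identically distributed or markovian. For markovian stacks with arbitrary, possibly deterministic, first cookies we prove that the diffusively rescaled walk converges to a multiple of a Brownian motion perturbed at its extrema if and only if two explicit spatial averages exist and are less than one. For i.i.d.\ first cookies the convergence is a theorem of Kosygina, Mountford and Peterson, and we determine exactly when their theorem also holds under the quenched law. Our sufficient condition comes from a limit theorem for general stacks, which also covers mixing stacks and stationary ergodic environments with cookies of both signs. For the latter we show that the threshold for transience is the same as in the i.i.d.\ case.
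\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{Introduction}
An excited random walk (ERW) on $\Z$ chooses each step according to its position and the number of its previous visits there \cite{BW03,Zer05,KZ08}. In the recurrent regime its natural scaling limit is a Brownian motion perturbed at its extrema (BMPE). For $\alpha,\beta<1$, an $(\alpha,\beta)$-BMPE is a continuous solution of
\begin{equation}\label{BMPE}
W(t)=B(t)+\alpha\sup_{s\le t}W(s)+\beta\inf_{s\le t}W(s),\qquad W(0)=0,
\end{equation}
where $B$ is a standard Brownian motion. This equation has a pathwise unique solution, which is adapted to $B$ \cite{PW97,CD99}.

Convergence to BMPE was proved by Dolgopyat \cite{Dol11} for stationary ergodic non-negative cookies, by Dolgopyat and Kosygina \cite{DK12} for bounded i.i.d.\ stacks, and by Kosygina and Peterson \cite{KP16} for periodic stacks. Related walks are treated in \cite{Dav96,HLSH18,KMP23,LW24}. The result closest to ours is that of Kosygina, Mountford and Peterson \cite{KMP22}, who treated i.i.d.\ stacks generated by a finite Markov chain. They used generalized Ray-Knight theorems and a coupling on a mesoscopic scale.

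Recently Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP26} showed that, under mild conditions, a functional limit theorem follows from the joint convergence of several local time profiles together with their merging and absorption points. To our knowledge, that input is not available for the environments considered below. In fact, for stationary ergodic stacks with cookies of both signs even the criterion for recurrence was left open, already for bounded stacks; see Travers \cite[Section 1.1]{Tra18}.

In this paper we remove the assumptions that the stacks are identically distributed and markovian. For markovian stacks the resulting condition for convergence is both necessary and sufficient.

\subsection{Excited random walks with markovian cookie stacks}\label{sec:model}
Given a cookie environment $\omega\in[0,1]^{\Z\times\N}$, the walk $X$ starts at $0$. On its $j$-th visit to $x$ it jumps to $x+1$ with probability $\omega_x(j)$, and to $x-1$ otherwise. Its law is the quenched law $P_\omega$. We call the walk \emph{recurrent} if a.s.\ it visits every site infinitely often.

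Let $K$ be a transition matrix on a finite set with a unique stationary distribution $\mu$. Let $p$ be a function on this set with values in $(0,1)$ and $\mu(p)=1/2$. The stacks are \emph{markovian} if $\omega_x(j)=p(R^x_j)$, where $\{R^x_j\}_{j\ge1}$, $x\in\Z$, are independent Markov chains with matrix $K$. The law $\eta_x$ of the first cookie $R^x_1$ may depend on $x$ in any way. We write $P$ for the law of the walk averaged over the chains.

Put $d=2p-1$. The range of $\mathrm{Id}-K$ consists of all functions with $\mu$-mean zero, so there is a unique $h$ with $h-Kh=d$ and $\mu(h)=0$. Define
\begin{equation}\label{chi}
\chi=\mu(d\,Kh),\qquad \env^2=\mu\big(K(h^2)-(Kh)^2\big),\qquad
\sigma^2=1+2\chi=\mu(1-d^2)+\env^2>0 .
\end{equation}
Here $\env^2$ is the asymptotic variance of $\sum_{i\le j}(2\omega_x(i)-1)$. The parameters $r^\pm(i)$ and $\nu$ of \cite{KMP22} equal $\chi\pm h(i)$ and $2\sigma^2$ (see Section~\ref{sec:markov}), so the main theorem of that paper reads as follows.

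\begin{thm}[\cite{KMP22}]\label{th:KMP}
Suppose that $\eta_x=\eta$ for all $x$ and that $\theta^\pm=(\chi\pm\eta(h))/\sigma^2$ are both less than $1$. Then under $P$
\begin{equation}\label{FCLT}
\Big\{\frac{\sigma X_{\fl{nt}}}{\sqrt n}\Big\}_{t\ge0}\overset{J_1}{\underset{n\to\infty}{\Longrightarrow}}\{W(t)\}_{t\ge0},\qquad\text{where $W$ is a $(\theta^+,\theta^-)$-BMPE.}
\end{equation}
\end{thm}

\subsection{Main results}
Our first two results concern markovian stacks.

\begin{thm}\label{th:iff}
Let the laws $\eta_x$, $x\in\Z$, be arbitrary. Under $P$, the processes $\{X_{\fl{nt}}/\sqrt n\}_{t\ge 0}$ converge in distribution to a positive multiple of a BMPE if and only if the limits
\[
\theta^\pm=\lim_{n\to\infty}\frac1n\sum_{x=1}^n\frac{\chi\pm\eta_{\pm x}(h)}{\sigma^2}
\]
exist and are both less than $1$. In this case the walk is recurrent and \eqref{FCLT} holds.
\end{thm}

In particular, Theorem~\ref{th:KMP} remains true after conditioning on the first cookies. Conditioning on all the cookies is a different matter.

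\begin{thm}\label{th:quenched}
In the setting of Theorem~\ref{th:KMP}, \eqref{FCLT} holds under $P_\omega$ for almost every $\omega$ if and only if $\env^2=0$. If $\env^2>0$, then the quenched laws do not converge to the law of $W$ even in probability.
\end{thm}

To state the general theorem we describe a stack by the jumps it prescribes. A \emph{stack} at $x$ is a filtration $\{\cF^x_j\}_{j\ge0}$ together with an adapted sequence of \emph{arrows} $a_x(j)\in\{-1,1\}$, $j\ge1$. We assume that the $\sigma$-fields $\cF^x_\infty$, $x\in\Z$, are independent under $P$. On its $j$-th visit to $x$ the walk jumps to $x+a_x(j)$.

Let $A_x(j)=\sum_{i\le j}a_x(i)$. Let $\tau^\pm_x(k)$ be the index of the $k$-th arrow at $x$ equal to $\mp1$, with $\tau_x^\pm(0)=0$, and put
\[
F^\pm_x(k)=\tau_x^\pm(k)-k,\qquad \xi_x^\pm(k)=F_x^\pm(k)-k=\pm A_x(\tau_x^\pm(k)),\qquad r_x^\pm(k)=E[\xi_x^\pm(k)].
\]
Thus $F_x^+(k)$ counts the right arrows before the $k$-th left arrow. For a martingale $M$ we write $[M]_j=\sum_{i\le j}(M(i)-M(i-1))^2$.

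Our hypotheses need to be uniform in $x$ only on average. For a non-negative sequence $u=\{u_x\}_{x\in\Z}$ let
\[
\av{u}=\sup_{s<t}\ \limsup_{n\to\infty}\frac1{(t-s)n}\sum_{sn\le x\le tn}u_x .
\]
Note that $\av u\le\sup_x u_x$, and that $\av u$ is a.s.\ the mean of $u_0$ if $u$ is stationary and ergodic.

\begin{asm}[Martingale approximation]\label{A1}
There are $\kappa\in(0,1/2)$, $\{\cF^x_j\}$-martingales $M_x$ with $M_x(0)=0$, and $\cF_\infty^x$-measurable variables $Y_x\ge1$ such that, with $D_x=A_x-M_x$,
\begin{equation}\label{MA}
[M_x]_j\le Y_x\,j\quad\text{and}\quad |D_x(j)|\le Y_x+\sqrt{Y_x}\,j^\kappa\qquad\text{for all } j\ge1 .
\end{equation}
Moreover, $\av{E[Y\ind{Y>\Lambda}]}\to0$ as $\Lambda\to\infty$. We write $y_x=E[Y_x]$.
\end{asm}

\begin{asm}[Asymptotic drift and variance]\label{A2}
We have $|r_x^\pm(k)|\le y_x$ for all $x$ and $k$. There are numbers $\rho_x^\pm$ and $\sigma_x^2$ such that
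\[
e_x(k)=\sup_{l\ge k}|r^+_x(l)-\rho^+_x|+\sup_{l\ge k}|r^-_x(l)-\rho^-_x|+E\Big[\sup_{j\ge k}\Big|\frac{[M_x]_j}{j}-\sigma_x^2\Big|\Big]
\]
satisfies $e_x(k)\to0$ for each $x$, and $\av{e(k)}\to0$, as $k\to\infty$.
\end{asm}

\begin{asm}[Weak ellipticity]\label{A3}
Let $\cB(k,m)$ be the set of sites $x$ for which at least one of the two events $\{F^\pm_{x\pm m}\circ\dots\circ F^\pm_{x\pm1}(k)=0\}$ has probability less than $1/m$. For each $k$, $\av{\mathbf 1_{\cB(k,m)}}\to0$ as $m\to\infty$.
\end{asm}

\begin{thm}\label{th:main}
Let Assumptions~\ref{A1}--\ref{A3} hold. Suppose that for some $\sigma>0$ and $\theta^+,\theta^-<1$, and for both choices of the sign,
\begin{equation}\label{ces}
\lim_{n\to\infty}\frac1n\sum_{x=1}^n\sigma^2_{\pm x}=\sigma^2\qquad\text{and}\qquad\lim_{n\to\infty}\frac1n\sum_{x=1}^n\rho^\pm_{\pm x}=\sigma^2\theta^\pm .
\end{equation}
Then the walk is recurrent and \eqref{FCLT} holds.
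\end{thm}

Dependence between sites can be introduced through a random environment. In that setting $P$ denotes the law given the environment.

\begin{asm}[Stationary ergodic environment]\label{A4}
The environment is a stationary ergodic sequence indexed by $\Z$, with law $\P$. Given the environment the stacks are independent, and the law of $(a_x,M_x,Y_x)$ is a fixed measurable function of its $x$-th term. Almost surely, \eqref{MA} holds with martingales $M_x$ and a non-random $\kappa<1/2$, $\sup_k|r_0^\pm(k)|\le y_0$, and $e_0(k)\to0$. Finally, $\E[y_0]<\infty$, $\E[\sigma_0^2]>0$, and $\P(0\in\cB(k,m))\to0$ as $m\to\infty$ for each $k$.
\end{asm}

\begin{thm}\label{th:SE}
Let Assumption~\ref{A4} hold and put $\sigma^2=\E[\sigma_0^2]$, $\theta^\pm=\E[\rho_0^\pm]/\sigma^2$. Then $\theta^++\theta^-=1-\sigma^{-2}$, and the following hold under $P$ for $\P$-a.e.\ environment.
\begin{enumerate}
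\item If $\max\{\theta^+,\theta^-\}<1$, then the walk is recurrent and \eqref{FCLT} holds.
\item If $\theta^+>1$, then $X_n\to+\infty$ a.s. If $\theta^->1$, then $X_n\to-\infty$ a.s.
\end{enumerate}
\end{thm}

We give three applications.

\begin{cor}[Site-dependent Markov chains]\label{cor:K}
Let $\{(K_x,p_x,\eta_x)\}_{x\in\Z}$ be a stationary ergodic sequence of triples as in Section~\ref{sec:model}, with $\E[\|h_0\|_\infty^2]<\infty$. Given this sequence, let the chains $R^x$ be independent. Then Theorem~\ref{th:SE} applies with $\sigma^2=1+2\E[\chi_0]$ and $\theta^\pm=\E[\chi_0\pm\eta_0(h_0)]/\sigma^2$. If $K_x$ and $p_x$ do not depend on $x$, then the walk is also recurrent when $\max\{\theta^+,\theta^-\}=1$.
\end{cor}

\begin{cor}[Cookies of both signs]\label{cor:delta}
Let $\{\omega_x\}_{x\in\Z}$ be stationary and ergodic, and let each of the events $\{\omega_0(j)>0\ \forall j\}$ and $\{\omega_0(j)<1\ \forall j\}$ have positive probability. Suppose that the series $\sum_j(2\omega_0(j)-1)$ converges a.s., and that the supremum of the absolute values of its partial sums is integrable. Let $\delta$ be the mean of its sum. Then the following hold under $P_\omega$ for a.e.\ $\omega$.
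\begin{enumerate}
\item If $|\delta|<1$, then the walk is recurrent and \eqref{FCLT} holds with $\sigma=1$ and $\theta^\pm=\pm\delta$.
\item If $\pm\delta>1$, then $X_n\to\pm\infty$ a.s.
\item If $|\delta|=1$, and there are non-random $\epsilon>0$ and $j_0$ such that $\omega_0(j)\in[\epsilon,1-\epsilon]$ for all $j$ and $\omega_0(j)=1/2$ for $j>j_0$, then the walk is recurrent.
\end{enumerate}
\end{cor}

Part (1) removes the positivity assumed in \cite{Dol11}, as well as the independence and boundedness assumed in \cite{DK12}. The corollary also answers the question from \cite{Tra18} mentioned above, with the proviso that at $|\delta|=1$ we need uniform ellipticity.

\begin{cor}[Non-markovian stacks]\label{cor:mix}
Let the stacks $\omega_x$ be i.i.d., each distributed as $\{\omega(j)\}_{j\ge1}$, where $\{\omega(j)\}_{j\in\Z}$ is stationary and ergodic with values in $[\epsilon,1-\epsilon]$ for some $\epsilon>0$. Put $d_j=2\omega(j)-1$ and suppose that for some $q>2$
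\[
\sum_{j\ge1}\big\|E[d_j\mid \omega(i),\,i\le0]\big\|_q<\infty .
\]
Let $\chi=\sum_{j\ge1}E[d_0d_j]$. Then under the averaged law the walk is recurrent and \eqref{FCLT} holds with $\sigma^2=1+2\chi$ and $\theta^+=\theta^-=\chi/\sigma^2$.
\end{cor}

\begin{rem}
We do not obtain scaling limits when $\max\{\theta^+,\theta^-\}\ge1$, and we prove the necessity of \eqref{ces} only for markovian stacks. Recurrence at the boundary does require some extra hypothesis, since there are transient walks with infinite stacks and $\delta=1$ \cite{Let21}.
\end{rem}

\subsection{Ideas of the proof}
We start from the identity
\begin{equation}\label{dec}
X_t=\sum_xM_x(\cL(t,x))+\sum_xD_x(\cL(t,x)),
\end{equation}
where $\cL$ is the local time. The first sum is a martingale $\cM_t$. At a visited site $x>X_t$ the last arrow used points left, so the term of the second sum has mean close to $\rho_x^+$ if $x$ was visited often. For $x<X_t$ the mean is close to $-\rho_x^-$. Since $\rho_x^++\rho_x^-=\sigma_x^2-1$, this leads to
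\[
X_t\approx\cM_t+\sigma^2\theta^+\max_{s\le t}X_s+\sigma^2\theta^-\min_{s\le t}X_s-(\sigma^2-1)X_t ,
\]
which is a discrete form of \eqref{BMPE}.

Splitting the walk into a martingale and a drift is the strategy of \cite{Dav96,Dol11,DK12,KP16,HLSH18}. The obstacles to using it for markovian stacks are discussed in \cite[Section 5]{KP16} and \cite{KMP22}. We avoid them by moving the fluctuations of the cookies into the martingale, as in Gordin's method \cite{Gor69}. Our estimate of the second sum in \eqref{dec}, by a martingale in the space variable and a union bound, adapts the proof of \cite[Lemma 6.1]{KMP22}.

The main new step is to show that most sites in the range are visited often. The earlier proofs for cookies of both signs rely on estimates for time-homogeneous branching-like processes, which are not available here. We use instead the duality between the forward and backward processes, and hold the backward process above a high barrier, where its drift is almost known. Two moment estimates then show that the forward process falls below the barrier. The same barrier gives recurrence in the boundary case.

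\subsection{Outline of the paper}
Section~\ref{sec:BLP} introduces the branching-like processes, and Section~\ref{sec:tools} proves the extinction estimate. Section~\ref{sec:env} controls the second sum in \eqref{dec}. Section~\ref{sec:time} controls the first sum and proves Theorem~\ref{th:main}. Theorem~\ref{th:SE} is proved in Section~\ref{sec:SE} and the remaining results in Section~\ref{sec:app}. Three lemmas about a single stack are proved in the Appendix.

\subsection{Notation}
\begin{itemize}
\item[-] $\cE_x^\pm(t)$ is the number of jumps from $x$ to $x\pm1$ among the first $t$ steps, and $\cL(t,x)=\cE_x^+(t)+\cE_x^-(t)$. Also $I_t=\min_{s\le t}X_s$ and $S_t=\max_{s\le t}X_s$.
\item[-] $T_n=\inf\{t:|X_t|=n\}$ and $T_n^+=\inf\{t:X_t=n\}$.
\item[-] $A^*(n)=\max_{j\le n}|A(j)|$, and similarly for other sequences. We drop the index $x$ when only one stack is involved.
\item[-] $o_P(a_n)$ denotes a variable whose ratio to $a_n$ tends to $0$ in probability. Constants $C$ may change from line to line.
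\end{itemize}
Two elementary facts will be used repeatedly. Covering by finitely many slightly longer intervals shows that for fixed $L,\epsilon>0$
\begin{equation}\label{blocks}
\max_{|x|\le Ln}\ \sum_{x\le z\le x+\epsilon n}u_z\le(\av u+o(1))\,\epsilon n .
\end{equation}
Next, Assumption~\ref{A1} and the bound $Y_x\le\Lambda+Y_x\ind{Y_x>\Lambda}$ give
\begin{equation}\label{UI}
\av y<\infty,\qquad E\Big[\max_{|x|\le n}Y_x\Big]=o(n),\qquad\sum_{x\in J}y_x\le\Lambda|J|+\sum_{x\in J}E[Y_x\ind{Y_x>\Lambda}]
\end{equation}
for finite $J\subset\Z$. Thus sets of small density carry a small share of $\sum_x y_x$. Under Assumption~\ref{A2} we also have $|\rho_x^\pm|\le y_x$ and $\sigma_x^2\le y_x$.

\section{The branching-like processes}\label{sec:BLP}

Assumptions~\ref{A1}--\ref{A3} are in force in Sections~\ref{sec:BLP}--\ref{sec:time}. They are invariant under reflection of $\Z$, so each statement below has a mirror image.

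\subsection{Parameters of a single stack}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{stack}
Under Assumption~\ref{A1} alone, let $N_x=\sup\{j\ge1:|A_x(j)|\ge j/5\}$.
\begin{enumerate}
\item For a universal $C$ and all $\Lambda>0$, $E[N_x\ind{N_x>\Lambda}]\le CE[Y_x(1\wedge Y_x/\Lambda)]$. Hence $E[N_x]\le Cy_x$, and $\av{E[N\ind{N>\Lambda}]}\to0$ as $\Lambda\to\infty$.
\item Let $k\ge1$. If $|\xi_x^\pm(k)|<k/2$, then $\tau_x^\pm(k)\le3k$ and $|\xi_x^\pm(k)|\le A_x^*(3k)$. Otherwise $|\xi_x^\pm(k)|\le\tau_x^\pm(k)\le N_x$.
\item $E[D_x(\tau_x^\pm(k))]=\pm r_x^\pm(k)$.
\item $E[A_x^*(n)^2]\le16y_xn$. For fixed $x$ the variables $(A_x^*(n)^2+M_x^*(n)^2)/n$, $n\ge1$, are uniformly integrable.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{ident}
For every $x$, $\ \rho_x^++\rho_x^-=\sigma_x^2-1$.
\end{lemma}

For markovian stacks this identity is due to Kosygina and Peterson \cite[Section 4]{KP17}. Since $N_x<\infty$, every stack contains infinitely many arrows of each sign. Therefore a.s.\ the walk either visits all sites infinitely often or tends to $+\infty$ or $-\infty$.

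\subsection{Forward and backward processes}
The following processes are standard in the subject; see \cite{Tot96,KZ08,ABO16,KP17}. The forward process started from $u\ge0$ at $x$ is
\[
U_x^{x,u}=u,\qquad U_z^{x,u}=F_z^+(U_{z-1}^{x,u}),\quad z>x .
\]
It is non-decreasing in $u$ and absorbed at $0$. For $v\ge1$ put $G_z(v)=F_z^-(v)+1$. The backward process is
\[
V^n_{n-1}=1,\qquad V^n_{z-1}=G_z(V_z^n),\quad z<n .
\]
For $u\ge0$ and $v\ge1$ we have the duality
\begin{equation}\label{dual}
F_z^+(u)\ge v\iff u\ge G_z(v),
\end{equation}
since both sides say that the $v$-th right arrow at $z$ comes before the $u$-th left arrow.

We need three relations with the walk. If $z>0$, every right arrow used at $z$ by time $t$ comes before the $\cE_{z-1}^+(t)$-th left arrow. Hence
\begin{equation}\label{dom}
x\ge0,\ \cE_x^+(t)\le u\quad\Longrightarrow\quad\cE_z^+(t)\le U_z^{x,u}\ \text{ for all }z\ge x .
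\end{equation}
If $z>X_t$, then the last jump from $z$, if any, was to the left. Counting crossings of edges gives
\begin{equation}\label{right}
\cL(t,z)=\tau_z^+(\cE_z^-(t)),\qquad\cE^-_{z+1}(t)=F_z^+(\cE_z^-(t))+\ind{z<0}\qquad\text{for }z>X_t .
\end{equation}
In the same way, on $\{T_n^+<\infty\}$ we have $\cE^+_z(T_n^+)=V^n_z$ and
\begin{equation}\label{LV}
\cL(T_n^+,z)=V_z^n+V_{z-1}^n-1\qquad\text{for }0\le z<n .
\end{equation}

By \eqref{dom}, if $U^{0,u}$ dies out for every $u$, then the walk does not tend to $+\infty$. Conversely, if the walk visits all sites infinitely often, then every $U^{0,u}$ dies out. To see this, apply \eqref{right} just after the $u$-th jump from $1$ to $0$.

\section{Toolbox}\label{sec:tools}

\subsection{A one-step estimate}
For $H\ge1$ let $f_H(v)=Hv/(H+v)$. This function is increasing, and $f_H(v)\le v\wedge H$. Put $w_x(H)=2E[N_x(1\wedge N_x/H)]$. By Lemma~\ref{stack}(1), $w_x(H)\le Cy_x$, and both $w_x(H)$ and $\av{w(H)}$ decrease to $0$ as $H\to\infty$.

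\begin{lemma}\label{step}
There is a universal $C_0$ such that for all $x$ and all $v,H\ge1$
\[
\big|E[f_H(G_x(v))]-f_H(v)-1-r_x^-(v)\big|\le C_0\,y_x\,(1\wedge v/H)+w_x(H).
\]
\end{lemma}

\begin{proof}
Let $\zeta=G(v)-v=1+\xi^-(v)$ and $\phi(v)=v-f_H(v)$. The left side equals $|E[\phi(v+\zeta)-\phi(v)]|$. We have $0\le\phi'(v)\le1\wedge2v/H$ and $0\le\phi''(v)\le2/(H+v)$. The linear term of the Taylor expansion thus contributes at most $(1+y)(1\wedge2v/H)$.

For the remainder we use Lemma~\ref{stack}(2). If $|\xi^-(v)|<v/2$, the remainder is at most $(1+A^*(3v))^2/(H+v/2)$. By Lemma~\ref{stack}(4) this has mean at most $Cy(1\wedge v/H)$. Otherwise $v$ and $G(v)$ both lie in $[1,N]$, and the remainder is at most $N\phi'(N)\le2N(1\wedge N/H)$.
\end{proof}

\subsection{Extinction of the forward process}
In this subsection we assume that
\begin{equation}\label{b}
\lim_{n\to\infty}\frac1n\sum_{x=1}^n(1+\rho_x^-)=b>0 .
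\end{equation}
By Lemma~\ref{ident}, \eqref{ces} implies \eqref{b} with $b=\sigma^2(1-\theta^+)$. It is essential that the constant in the next lemma does not depend on $\epsilon$.

\begin{lemma}\label{kill}
There is $c>0$ such that for all $L,\epsilon>0$ and all $n\ge n_0(L,\epsilon)$
\[
P\big(U^{x,u}_{x+\fl{2\epsilon n}}=0\big)\ge c\qquad\text{whenever }0\le x\le Ln\text{ and }u\le c\epsilon n .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of the barrier.} Choose $k$ with $\av{e(k)}\le b/8$. By Assumption~\ref{A3} and \eqref{UI}, choose $m$ so that $\cB=\cB(k,m)$ satisfies $2\av{y\mathbf 1_\cB}\le b/8$. Put $C_1=k+2+\av y$, and choose $\Lambda\ge1$ with $C_0C_1\av y/\Lambda\le b/8$. Let $\beta_z=1$ for $z\in\cB$ and $\beta_z=k$ otherwise. Then
\begin{equation}\label{drift}
r_z^-(v)\ge\rho_z^--e_z(k)-2y_z\mathbf 1_\cB(z)\qquad\text{for all }v\ge\beta_z .
\end{equation}
Let $\ell=\fl{\epsilon n}$. Define $V_{x+\ell}=\beta_{x+\ell}$ and $V_{z-1}=G_z(V_z)\vee\beta_{z-1}$ for $x<z\le x+\ell$. Note that $V_z$ is independent of the stack at $z$. By \eqref{dual} and induction,
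\begin{equation}\label{bar}
\{U_z^{x,u}\ge\beta_z\text{ for all }x\le z\le x+\ell\}=\{u\ge V_x\}.
\end{equation}

\emph{Step 2. The backward process becomes macroscopic.} By \eqref{blocks} and \eqref{b}, the following estimates hold for large $n$, uniformly in $0\le x\le Ln$. Since $E[V_{z-1}]\le E[V_z]+1+y_z+k$, we have $E[V_z]\le C_1\ell$. Apply Lemma~\ref{step} with $H=\Lambda\ell$ and use \eqref{drift} to get
\[
E[f_H(V_x)]\ge\sum_{z=x+1}^{x+\ell}\Big(1+\rho_z^--e_z(k)-2y_z\mathbf 1_\cB(z)-\frac{C_0C_1}{\Lambda}y_z-w_z(H)\Big)\ge\frac{b\ell}2 .
\]
As $f_H(v)\le v\wedge\Lambda\ell$, it follows that $P(V_x>b\ell/4)\ge b/(4\Lambda)$.

\emph{Step 3.} Let $u\le b\ell/4$. By \eqref{bar}, with probability at least $b/(4\Lambda)$ there is a first $z\in[x,x+\ell]$ with $U_z^{x,u}<\beta_z$. If $z\in\cB$, then $U_z^{x,u}=0$. If $z\notin\cB$, then $U_z^{x,u}<k$. In that case the strong Markov property and monotonicity show that $U_{z+m}^{x,u}=0$ with conditional probability at least $1/m$. So we may take $c=\min\{b/5,\,b/(4\Lambda m)\}$.
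\end{proof}

\begin{prop}\label{extinct}
For all $k\in\N$ and $\epsilon>0$,
\[
\lim_{n\to\infty}\ \max_{0\le x\le n}P\big(U^{x,k}_{x+\fl{\epsilon n}}>0\big)=0 .
\]
In particular every $U^{0,k}$ dies out a.s., and $P(X_t\to+\infty)=0$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{kill} on many scales. Fix $m\in\N$ and $\lambda\in(0,1/8)$. Put $\epsilon_i=\epsilon\lambda^{m+1-i}$, $x_0=x$, and $x_i=x_{i-1}+\fl{2\epsilon_in}$ for $1\le i\le m$. Then $x_m\le x+\fl{\epsilon n}$ and $x_{i-1}-x\le3\lambda\epsilon_in$. For large $n$, by \eqref{blocks},
\[
E\big[U^{x,k}_{x_{i-1}}\big]\le k+\sum_{x<z\le x_{i-1}}y_z\le4\av y\lambda\epsilon_in .
\]
Let $p_i=P(U^{x,k}_{x_i}>0)$. Markov's inequality and Lemma~\ref{kill} give $p_i\le(1-c)p_{i-1}+4\av y\lambda/c$. Hence $p_m\le(1-c)^m+4\av y\lambda/c^2$, which is arbitrarily small for suitable $m$ and $\lambda$.
\end{proof}

\section{The environment left by the walk}\label{sec:env}

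In this section and the next we assume the hypotheses of Theorem~\ref{th:main}. By Proposition~\ref{extinct} and its mirror image, the walk is recurrent.

\begin{lemma}\label{maxL}
There is a constant $C$ such that $P(\max_x\cL(T_n,x)\ge\Lambda n)\le C/\Lambda$ for all $n,\Lambda\ge1$.
\end{lemma}

\begin{proof}
The sequence $V_z^n+\sum_{i=0}^z(1+y_i)$, $z=n-1,\dots,0,-1$, is a non-negative supermartingale with initial value at most $Cn$. Since $T_n\le T_n^+<\infty$, the maximal inequality and \eqref{LV} give the bound for $x\ge0$. The case $x\le0$ is symmetric.
\end{proof}

Call a site $x\in[I_t,S_t]$ \emph{$k$-rare at time $t$} if $\cE_x^+(t)\wedge\cE_x^-(t)<k$.

\begin{lemma}\label{rare}
For fixed $k$, the maximum over $t\le T_n$ of the number of $k$-rare sites is $o_P(n)$.
\end{lemma}

\begin{proof}
Let $1\le x<S_t-\epsilon n$ be $k$-rare. Since $\cE_{x-1}^+\le\cE_x^-+1$, we have $\cE_w^+(t)\le k$ for $w=x$ or for $w=x-1$. Also $\cE^+_{w+\fl{\epsilon n}}(t)\ge1$. By \eqref{dom}, at any time $t\le T_n$ the number of positive $k$-rare sites is therefore at most
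\[
\epsilon n+1+2\sum_{w=0}^n\ind{U^{w,k}_{w+\fl{\epsilon n}}>0}.
\]
The sum has mean $o(n)$ by Proposition~\ref{extinct}, and $\epsilon$ is arbitrary. Negative sites are treated symmetrically.
\end{proof}

\begin{prop}\label{corr}
Let $\gamma_z(t)=\rho_z^+\ind{X_t<z\le S_t}-\rho_z^-\ind{I_t\le z<X_t}$. With $J$ ranging over all intervals,
\[
\Xi_n:=\max_{t\le T_n}\max_J\Big|\sum_{z\in J}\big(D_z(\cL(t,z))-\gamma_z(t)\big)\Big|=o_P(n).
\]
\end{prop}

\begin{proof}
Fix $\Lambda\ge1$. By Lemma~\ref{maxL} and Markov's inequality, outside an event of probability $C/\Lambda$ we have
\begin{equation}\label{good}
\max_z\cL(T_n,z)\le\Lambda n\qquad\text{and}\qquad\sum_{|z|\le n}(Y_z+y_z)\le\Lambda n .
\end{equation}
We work on this event. The term $z=X_t$ is $o_P(n)$ uniformly in $t$, by \eqref{MA} and \eqref{UI}. Sites outside $[I_t,S_t]$ contribute nothing. By symmetry and by taking differences, it suffices to consider $J=(X_t,w]$ with $w\le S_t$. For $z\in J$, \eqref{right} gives
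\[
D_z(\cL(t,z))=c_z(\cE_z^-(t)),\qquad\text{where }c_z(k)=D_z(\tau_z^+(k))\text{ has mean }r_z^+(k).
\]

\emph{Step 1. Truncation.} Put $\Gamma_z=2Y_z+N_z$. Since $\tau_z^+(k)\le3k+N_z$, \eqref{MA} yields $|c_z(k)|\le\Gamma_z+2\sqrt{Y_z}k^\kappa$. Let $c_z'(k)$ be $c_z(k)$ truncated at the levels $\pm(\Lambda+2\sqrt{Y_z}k^\kappa)$, and let $\bar c_z(k)=c_z'(k)-E[c'_z(k)]$. Then
\begin{equation}\label{trunc}
\sum_{|z|\le n}\sup_k|c_z(k)-r_z^+(k)-\bar c_z(k)|\le\sum_{|z|\le n}\big((\Gamma_z-\Lambda)_++E[(\Gamma_z-\Lambda)_+]\big).
\end{equation}
By Assumption~\ref{A1} and Lemma~\ref{stack}(1), the mean of the right side, divided by $n$, tends to $0$ when first $n\to\infty$ and then $\Lambda\to\infty$.

\emph{Step 2. Concentration.} Fix $|x|\le n$ and $0\le u\le\Lambda n$. Put $k_{x+1}=u$ and $k_{z+1}=F_z^+(k_z)+\ind{z<0}$ for $z>x$. By \eqref{right}, if $X_t=x$ and $\cE_{x+1}^-(t)=u$, then $\cE_z^-(t)=k_z$ for all $z>x$.

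The variable $k_z$ depends only on the stacks in $(x,z)$. Hence $m_z=\bar c_z(k_z)\ind{k_z\le\Lambda n}$, $z>x$, are martingale differences when the stacks are revealed from left to right. If $v_z$ denotes the conditional variance of $m_z$, then $m_z^2+v_z\le C_\Lambda n^{2\kappa}(Y_z+y_z)$. For square integrable martingale differences, \cite[Theorem 2.1]{BT08} states that
\[
P\Big(\Big|\sum_z m_z\Big|\ge a,\ \sum_z(m_z^2+v_z)\le v\Big)\le2e^{-a^2/(2v)}\qquad(a,v>0).
\]
So the probability that \eqref{good} holds and $|\sum_{x<z\le w}m_z|\ge\epsilon n$ is at most $2\exp(-\epsilon^2n^{1-2\kappa}/(2\Lambda C_\Lambda))$. There are $O(n^3)$ triples $(x,u,w)$. Thus on \eqref{good} we have $\sum_{z\in J}\bar c_z(\cE_z^-(t))=o_P(n)$ uniformly in $t$ and $J$.

\emph{Step 3. The means.} For every $k$,
\[
\sum_{X_t<z\le S_t}|r_z^+(\cE_z^-(t))-\rho_z^+|\le\sum_{|z|\le n}e_z(k)+2\sum_{z\text{ is $k$-rare at time }t}y_z .
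\]
The last sum is $o_P(n)$ uniformly in $t\le T_n$, by Lemma~\ref{rare} and \eqref{UI}. We combine the three steps, let $n\to\infty$, and then let $k,\Lambda\to\infty$.
\end{proof}

\section{Time control and the proof of Theorem~\ref{th:main}}\label{sec:time}

For a nearest-neighbor path $\pi$ of length $t$ with local times $\cL_\pi$, let $\cF_\pi=\bigvee_x\cF^x_{\cL_\pi(t,x)}$. The event that the walk follows $\pi$ belongs to $\cF_\pi$. Let $\mathcal G_t$ consist of the events whose intersection with this event lies in $\cF_\pi$ for every such $\pi$. Then $\{\mathcal G_t\}$ is a filtration.

Since the stacks are independent, the next increment of $M_x$ has conditional mean zero given $\cF_\pi$. So for every $J\subset\Z$,
\[
\cM_t^J=\sum_{x\in J}M_x(\cL(t,x))\quad\text{is a $\{\mathcal G_t\}$-martingale, with}\quad[\cM^J]_t=\sum_{x\in J}[M_x]_{\cL(t,x)} .
\]
Write $\cM=\cM^\Z$. For $\Lambda\in\N$ let $T_{n,\Lambda}=T_n\wedge\inf\{t:\max_x\cL(t,x)\ge\Lambda n\}$. By Lemma~\ref{maxL}, $P(T_{n,\Lambda}<T_n)\le C/\Lambda$.

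\begin{lemma}\label{QV}
$\max_{t\le T_n}\big|[\cM]_t-\sigma^2t\big|=o_P(n^2)$.
\end{lemma}

\begin{proof}
It suffices to consider $t\le T_{n,\Lambda}$ with $\Lambda$ fixed. For $j\le\Lambda n$ and any $k$,
\[
|[M_x]_j-\sigma_x^2j|\le k(Y_x+y_x)+\Lambda n\sup_{i\ge k}\big|[M_x]_i/i-\sigma_x^2\big| .
\]
Sum over $|x|\le n$, take expectations, and use Assumption~\ref{A2}. This shows that $[\cM]_t=\sum_x\sigma_x^2\cL(t,x)+o_P(n^2)$ uniformly in $t$. As $t=\sum_x\cL(t,x)$, it remains to bound $\sum_x(\sigma_x^2-\sigma^2)\cL(t,x)$.

Write $A_z$ for $A_z(\cL(t,z))$. Then $\cL(t,z)=2\cE_z^+-A_z=2\cE_z^-+A_z$ and $|\cE_z^--\cE_{z-1}^+|\le1$. For $w\le x$ it follows that
\begin{equation}\label{Ldiff}
|\cL(t,x)-\cL(t,w)|\le2(x-w)+\Big|\sum_{w<z\le x}A_z\Big|+\Big|\sum_{w\le z<x}A_z\Big| .
\end{equation}
For an interval $J$ we have $|\sum_{z\in J}A_z|\le|\cM_t^J|+\sum_{z\in J}y_z+\Xi_n$. By Doob's inequality and \eqref{MA},
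\[
E\Big[\max_{t\le T_{n,\Lambda}}|\cM_t^J|^2\Big]\le4\Lambda n\sum_{z\in J}y_z .
\]

Fix $\epsilon\in(0,1)$ and cover $[-n,n]$ by consecutive blocks of $\fl{\epsilon n}$ sites. Let $w$ be the first site of the block containing $x$. By the above and \eqref{blocks}, the right side of \eqref{Ldiff} is at most $\Theta_x+2\Xi_n$, where $\Theta_x$ does not depend on $t$ and $E[\Theta_x]\le C\sqrt{\Lambda\epsilon}\,n$ for large $n$. Therefore
\[
\Big|\sum_x(\sigma_x^2-\sigma^2)\cL(t,x)\Big|\le\sum_{\text{blocks }J}\bigg(\Lambda n\Big|\sum_{x\in J}(\sigma_x^2-\sigma^2)\Big|+\sum_{x\in J}(y_x+\sigma^2)(\Theta_x+2\Xi_n)\bigg).
\]
The first terms add up to $o(n^2)$ by \eqref{ces}. The terms with $\Xi_n$ add up to $o_P(n^2)$ by Proposition~\ref{corr}. The terms with $\Theta_x$ have total mean at most $C\sqrt{\Lambda\epsilon}\,n^2$. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
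\emph{Step 1. The approximate equation.} Define $\Pi^\pm$ on $\Z$ by $\Pi^\pm(0)=0$ and $\Pi^\pm(x)-\Pi^\pm(x-1)=\rho_x^\pm$. By \eqref{ces} and Lemma~\ref{ident}, uniformly in $t\le T_n$,
\begin{align*}
\sum_z\gamma_z(t)&=\Pi^+(S_t)-\Pi^+(X_t)-\Pi^-(X_t-1)+\Pi^-(I_t-1)\\
&=\sigma^2\theta^+S_t+\sigma^2\theta^-I_t-(\sigma^2-1)X_t+o(n).
\end{align*}
Together with \eqref{dec} and Proposition~\ref{corr}, this gives
\begin{equation}\label{approx}
X_t-\theta^+S_t-\theta^-I_t=\sigma^{-2}\cM_t+Z_t,\qquad\text{where }\max_{t\le T_n}|Z_t|=o_P(n).
\end{equation}

\emph{Step 2. Oscillations.} We claim that on every time interval
\begin{equation}\label{osc}
(1-\max\{\theta^+,\theta^-,0\})\osc(X)\le\osc(\sigma^{-2}\cM+Z),
\end{equation}
where $\osc$ is the maximum minus the minimum. Let $X$ attain its minimum and maximum on the interval at times $u$ and $v$. If $u\le v$, then $I_v=I_u$ and $0\le S_v-S_u\le X_v-X_u$, and \eqref{osc} follows from \eqref{approx}. The case $v<u$ is symmetric.

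\emph{Step 3. The martingale.} Fix $L,\Lambda\in\N$. Let $\tilde\cM$ agree with $\cM$ up to time $T_{Ln,\Lambda}$, and continue afterwards with independent symmetric steps $\pm\sigma$. By Lemma~\ref{QV}, $[\tilde\cM]_{\fl{sn^2}}/n^2\to\sigma^2s$ in probability for each $s$. The squared increments of $\tilde\cM$ are at most $\sigma^2+\Lambda Ln\max_{|x|\le Ln}Y_x$, which has mean $o(n^2)$ by \eqref{UI}. These are the hypotheses of the martingale invariance principle \cite[Theorem 7.1.4(a)]{EK86}. Hence $\tilde\cM_{\fl{n^2\cdot}}/(\sigma n)$ converges to a standard Brownian motion.

On the event $\{T_{Ln}=T_{Ln,\Lambda}\le sn^2\}$, \eqref{osc} gives $Ln\le C\max_{t\le sn^2}|\tilde\cM_t|+o_P(n)$. Consequently
\begin{equation}\label{stop}
\limsup_{n\to\infty}P(T_{Ln,\Lambda}\le sn^2)\le C/\Lambda+Cs/L^2 .
\end{equation}
Since $L$ and $\Lambda$ are arbitrary, $\cM_{\fl{n^2\cdot}}/(\sigma n)$ converges to a standard Brownian motion, and $\max_{t\le sn^2}|Z_t|=o_P(n)$ for every $s$.

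\emph{Step 4. The limit.} By \eqref{osc}, the pairs $(\sigma X_{\fl{n^2\cdot}}/n,\ \cM_{\fl{n^2\cdot}}/(\sigma n))$ are tight and every limit point $(W,B)$ is continuous. By \eqref{approx}, $(W,B)$ satisfies \eqref{BMPE} with $(\alpha,\beta)=(\theta^+,\theta^-)$.

It remains to check that $B$ is a Brownian motion in the filtration of $(W,B)$. We have $E[\tilde\cM_{\fl{sn^2}}^2]\le\sigma^2sn^2+\Lambda Ln\sum_{|x|\le Ln}y_x=O(n^2)$, so the martingale property passes to the limit. Along a further subsequence, the limit of $\tilde\cM_{\fl{n^2\cdot}}/(\sigma n)$ is therefore a Brownian motion in the filtration generated by itself and $W$. By \eqref{stop} it agrees with $B$ on $[0,s]$ with probability as close to $1$ as we wish. So the increments of $B$ are independent of the past of $(W,B)$.

Pathwise uniqueness now shows that $W$ is a $(\theta^+,\theta^-)$-BMPE. This proves \eqref{FCLT} along the squares, and the full statement follows because $W$ is continuous.
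\end{proof}

\section{Stationary ergodic environments}\label{sec:SE}

Let Assumption~\ref{A4} hold, and write $\bar P=\E[P(\cdot)]$, with expectation $\bar E$. Under $\bar P$ the sequence $\{a_x\}_{x\in\Z}$ is stationary and ergodic, being a factor of the product of the environment with an i.i.d.\ sequence.

The variables $V_x^n$ increase with $n$ to a limit $V_x^\infty\le\infty$. By \eqref{dual}, $V_x^\infty$ is the least $u$ for which $U^{x,u}$ never dies out. Also $V^\infty_{x-1}=G_x(V_x^\infty)$, with $G_x(\infty)=\infty$. So the event $\{V_0^\infty<\infty\}$ is shift invariant, and its $\bar P$-probability is $0$ or $1$ (compare \cite{ABO16}).

\begin{proof}[Proof of Theorem~\ref{th:SE}]
Since $e_0(k)\le6y_0$, the ergodic theorem and dominated convergence show that Assumptions~\ref{A1}--\ref{A3} and the limits \eqref{ces} hold $\P$-a.s. The formula for $\theta^++\theta^-$ follows from Lemma~\ref{ident}, and part (1) follows from Theorem~\ref{th:main}.

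Let $\theta^+>1$. Then $\theta^-<0$, so the mirror image of Proposition~\ref{extinct} excludes $X_t\to-\infty$. By stationarity,
\[
0\le\bar E[V_0^n]=1+\sum_{z=1}^{n-1}\bar E[1+r_z^-(V_z^n)]=1+\sum_{m=1}^{n-1}\bar E[1+r_0^-(V_0^m)].
\]
If $V_0^\infty=\infty$ a.s., then the summands tend to $\E[1+\rho_0^-]=\sigma^2(1-\theta^+)<0$, which is impossible. So a.s.\ some $U^{0,u}$ survives, and the walk does not visit all sites infinitely often. Hence $X_t\to+\infty$ a.s. The case $\theta^->1$ is symmetric.
\end{proof}

The last argument is in the spirit of Zerner's bound on the drift consumed per site \cite{Zer05}. For the boundary case we use the barrier again.

\begin{prop}\label{crit}
In addition to Assumption~\ref{A4}, suppose that there are non-random $\lambda\in(0,1)$ and $k_0$ such that $\P$-a.s., for all $k\ge k_0$,
\begin{equation}\label{unif}
|r_0^\pm(k)-\rho_0^\pm|\le e^{-\lambda k},\qquad P(F_0^\pm(k)=0)\ge\lambda^k,\qquad P(\xi_0^\pm(k)\le-\sqrt k)\ge\lambda .
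\end{equation}
If $\max\{\theta^+,\theta^-\}=1$, then the walk is recurrent.
\end{prop}

\begin{proof}
Let $\theta^+=1$. As above, $X_t\to-\infty$ is excluded, so it suffices to show that $V_0^\infty=\infty$ a.s. Suppose instead that $V_0^\infty<\infty$ a.s. By \eqref{unif} we can fix $k\ge k_0$ such that for all $v\ge k$
\begin{equation}\label{gain}
E[e^{-\lambda G_0(v)}]-e^{-\lambda v}\ge e^{-\lambda v}\big(\lambda e^{\lambda(\sqrt v-1)}-1\big)>|r_0^-(v)-\rho_0^-| .
\end{equation}
Let $\hat V_x$ be the least $u$ such that $U_z^{x,u}\ge k$ for all $z\ge x$. This sequence is stationary under $\bar P$, and $\hat V_{x-1}=G_x(\hat V_x)\vee k$ by \eqref{dual}. Under $P$, $\hat V_0$ is independent of the stack at $0$.

By the second bound in \eqref{unif}, a surviving forward process visits $[1,k]$ only finitely often. So a.s.\ $\hat V_x<\infty$ for some $x>0$, and hence $\hat V_0<\infty$. The function $\psi_H(v)=f_H(v)+e^{-\lambda v}$ is bounded, and stationarity gives
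\[
0=\bar E\big[\psi_H(G_0(\hat V_0)\vee k)-\psi_H(G_0(\hat V_0))\big]+\bar E\big[\psi_H(G_0(\hat V_0))-\psi_H(\hat V_0)\big].
\]
Let $H\to\infty$. The first term involves only the values of $\psi_H$ on $[1,k]$. Its limit is non-negative, because $v+e^{-\lambda v}$ is increasing. By Lemma~\ref{step} and dominated convergence, the second term tends to
\[
\bar E\big[1+r_0^-(\hat V_0)+e^{-\lambda G_0(\hat V_0)}-e^{-\lambda\hat V_0}\big].
\]
By \eqref{gain} this is strictly larger than $\E[1+\rho_0^-]=\sigma^2(1-\theta^+)=0$, a contradiction.
\end{proof}

\section{Proofs of the results for cookie stacks}\label{sec:app}

In this section, given $\omega$, the arrows are independent and $a_x(j)=1$ with probability $\omega_x(j)$.

\subsection{Markovian stacks}\label{sec:markov}
Consider one stack, with initial law $\eta$. Let $\cF_j$ be generated by $R_1,\dots,R_{j+1}$ and $a(1),\dots,a(j)$. Put
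\begin{equation}\label{MQ}
\begin{split}
Q(j)&=\sum_{i\le j}\big(h(R_{i+1})-Kh(R_i)\big),\\
M(j)&=\sum_{i\le j}\big(a(i)-d(R_i)\big)+Q(j)=A(j)+h(R_{j+1})-h(R_1).
\end{split}
\end{equation}
The two parts of $M$ are martingales with conditionally independent increments. Thus \eqref{MA} holds with $Y=(1+2\|h\|_\infty)^2$, and $[M]_j/j\to\mu(1-d^2)+\env^2=\sigma^2$ a.s. By Lemma~\ref{stack}(3),
\[
r^\pm(k)=\pm\eta(h)\mp E[Kh(R_{\tau^\pm(k)})].
\]
The sequence $\{R_{\tau^\pm(k)}\}_{k\ge1}$ is a Markov chain. As $0<p<1$, it can move in one step from any state to any state in the support of $\mu$, so its law converges exponentially fast. By the law of large numbers for $(R_j,a(j))$, the limit law is $(1\mp d)\mu$. Since $\mu(Kh)=0$, we obtain
\[
r^\pm(k)\to\rho^\pm=\chi\pm\eta(h)\qquad\text{exponentially fast.}
\]
All these limits are uniform in $\eta$, and $P(F^\pm(k)=0)\ge(\min_i\{p(i)\wedge(1-p(i))\})^k$. So Assumptions~\ref{A1}--\ref{A3} hold for every choice of the laws $\eta_x$.

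\begin{proof}[Proof of Corollary~\ref{cor:K}]
The preceding discussion verifies Assumption~\ref{A4}. For fixed $K$ and $p$ it also gives the first two bounds in \eqref{unif}. The third follows from the central limit theorem for $A$ and the inclusion
\begin{equation}\label{incl}
\{\mp A(\fl{2k-\sqrt k})\ge\sqrt k+1\}\subset\{\xi^\pm(k)\le-\sqrt k\}.
\end{equation}
Now apply Theorem~\ref{th:SE} and Proposition~\ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
Sufficiency follows from Theorem~\ref{th:main}. For necessity, suppose that the rescaled walk converges to a positive multiple of an $(\alpha,\beta)$-BMPE. Let $\ell(\cdot)$ be the local time profile of the limit process when it first hits $1$. By the Ray-Knight theorem for BMPE \cite[Theorem 3.4]{CPY98}, $\{\ell(1-s)\}_{0\le s\le1}$ is a positive multiple of a squared Bessel process of dimension $2(1-\alpha)>0$ started at $0$. So $\ell$ is continuous on $[0,1]$, and $\ell(s)>0$ a.s.\ for each $s\in[0,1)$.

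By \eqref{MQ} and optional stopping, $E[\xi_x^-(v)^2]\le C+CE[\tau_x^-(v)]\le Cv$. Also $|r_x^-(v)|\le C$, so that $E[V_z^n]\le Cn$. Splitting the increments of $V^n$ into martingale and drift parts, we get
\begin{equation}\label{L2}
E[(V_z^n-V_w^n)^2]\le Cn|z-w|,\qquad-1\le w,z<n .
\end{equation}
For $0\le s<s+\epsilon<1$ put
\[
O_n(s,\epsilon)=\frac1{\epsilon n^2}\sum_{sn\le z<(s+\epsilon)n}(V_z^n+V^n_{z-1}-1).
\]
By \eqref{LV}, on $\{T_n^+<\infty\}$ this is a rescaled occupation time of the walk before $T_n^+$. The limit process hits $1$, exceeds $1$ immediately afterwards, and spends no time at any given level. So $P(T_n^+<\infty)\to1$, and the continuous mapping theorem gives $O_n(s,\epsilon)\Rightarrow\epsilon^{-1}\int_s^{s+\epsilon}\ell$. By \eqref{L2},
\begin{equation}\label{occ}
\big\|O_n(s,\epsilon)-2V^n_{\fl{sn}}/n\big\|_2\le C\sqrt\epsilon+o(1).
\end{equation}
Letting $\epsilon\to0$, we conclude that
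\begin{equation}\label{RK}
2V^n_{\fl{sn}}/n\Longrightarrow\ell(s)\qquad\text{for each }s\in[0,1).
\end{equation}
The means converge as well, by \eqref{L2}. In particular $V^n_{\fl{sn}}\to\infty$ in probability, so by bounded convergence
\[
\frac1n\sum_{z=1}^{n-1}(1+\rho_z^-)=\frac1n\sum_{z=1}^{n-1}E[1+r_z^-(V_z^n)]+o(1)=\frac{E[V_0^n]}n+o(1)\longrightarrow\frac{E[\ell(0)]}2>0 .
\]
Since $1+\rho_z^-=\sigma^2-\rho_z^+$, the limit $\theta^+$ exists and is less than $1$. The same holds for $\theta^-$ by symmetry.
\end{proof}

\subsection{Stacks with finite total drift}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
Take $\omega$ as the environment, so that $P=P_\omega$. Let $D_x(j)=\sum_{i\le j}(2\omega_x(i)-1)$. Then $M_x=A_x-D_x$ has independent centered increments bounded by $2$, and \eqref{MA} holds with $Y_x=4+\sup_j|D_x(j)|$. Since $\omega_x(j)\to1/2$, we have $[M_x]_j/j\to1$. Since $\tau_x^\pm(k)\ge k$, Lemma~\ref{stack}(3) gives $r_x^\pm(k)\to\pm D_x(\infty)$.

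Almost surely there is a site $m>0$ with $\omega_m(j)<1$ for all $j$. At such a site the forward process dies with positive probability from any level. The mirror statement also holds, so Assumption~\ref{A4} is satisfied. Parts (1) and (2) now follow from Theorem~\ref{th:SE}.

In case (3) we have $r_0^\pm(k)=\rho_0^\pm$ for $k\ge j_0$, and $A_0$ stays within $2j_0$ of a simple random walk. So \eqref{unif} holds by \eqref{incl}, and Proposition~\ref{crit} applies.
\end{proof}

\subsection{Mixing stacks}
To identify $\rho^\pm$ without the Markov property we use the smoothing provided by the coin tosses. The following lemma is proved in the Appendix.

\begin{lemma}\label{smooth}
Let $\omega(j)\in[\epsilon,1-\epsilon]$ for all $j$. For every real sequence $\{u_j\}$, every $k\ge2$, and every finite interval $J_0\subset\N$,
\[
\big|E_\omega\big[u_{\tau^+(k)}\ind{\tau^+(k)\in J_0}\big]\big|\le\frac{C_\epsilon}{\sqrt k}\max_{J\subset J_0}\Big|\sum_{j\in J}(1-\omega(j))u_j\Big|,
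\]
where the maximum is over subintervals.
\end{lemma}

We shall apply it to $J_k=\{j\in\N:|j-2k|\le\Lambda\sqrt k\}$ with $\Lambda\ge1$. If a stack satisfies \eqref{MA} with $y<\infty$, then Lemma~\ref{stack} gives $E|\xi^+(k)|\le Cy\sqrt k$, and so
\begin{equation}\label{window}
P(\tau^+(k)\notin J_k)\le Cy/\Lambda .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
The hypothesis forces $E[d_0]=0$. The sequence
\[
g_j=\sum_{i>j}E[d_i\mid\omega(l),\,l\le j]
\]
is stationary, centered and in $L^q$, and $E[d_0g_0]=\chi$. Let $\cF_j$ be generated by $\omega(l)$, $l\le j$, and by $a(1),\dots,a(j)$. Then $M(j)=A(j)+g_j-g_0$ is a martingale with stationary ergodic increments in $L^q$.

By the ergodic theorem and its maximal inequality in $L^{q/2}$, $[M]_j/j$ has an integrable supremum and converges to a constant $\sigma^2\ge E[1-d_0^2]>0$. For $\kappa\in(1/q,1/2)$ we have $E[\sup_{j\ge1}|g_j/j^\kappa|^q]\le\sum_jj^{-\kappa q}E|g_0|^q<\infty$. So Assumption~\ref{A1} holds, and $r^+(k)=-E[g_{\tau^+(k)}]$.

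Apply Lemma~\ref{smooth} with $u_j=\ind{|g_j|>s}$. Together with \eqref{window}, and with the choice $\Lambda=s^{q/2}$, this gives for $s\ge1$
\[
P(|g_{\tau^+(k)}|>s)\le C/\Lambda+C\Lambda s^{-q}=2Cs^{-q/2}.
\]
Hence the variables $g_{\tau^+(k)}$ are uniformly integrable.

Next take $u_j=g_j+\chi$. The sequence $(1-\omega(j))u_j$ is stationary, ergodic and centered. By the ergodic theorem, the maximum in Lemma~\ref{smooth} over $J\subset J_k$ has mean $o(\sqrt k)$ for fixed $\Lambda$. With \eqref{window} and uniform integrability, this shows that $r^+(k)\to\chi$. By symmetry $r^-(k)\to\chi$.

After adding a constant to $Y$ we obtain Assumption~\ref{A2}, and Assumption~\ref{A3} is clear. Lemma~\ref{ident} gives $\sigma^2=1+2\chi$. So $\theta^\pm=\chi/\sigma^2<1/2$, and Theorem~\ref{th:main} applies.
\end{proof}

\subsection{The quenched law for markovian stacks}

\begin{proof}[Proof of Theorem~\ref{th:quenched}]
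\emph{Case $\env^2=0$.} The martingale $Q$ in \eqref{MQ} is constant once the chain has entered the support of $\mu$. So $\sup_j|Q(j)|$ is integrable and $Q(\infty)$ is centered. Take the chains $R^x$ as the environment, and use the decomposition $A=M+D$ with
\[
D(j)=\sum_{i\le j}d(R_i)=Q(j)+h(R_1)-h(R_{j+1}).
\]
Under $P_\omega$, \eqref{MA} holds with $Y=4+\sup_j|D(j)|$, and $[M]_j/j\to\mu(1-d^2)=\sigma^2$.

Let $u_j=h(R_{j+1})+\chi$. Then $(1-p(R_j))u_j$ is a function of the finite chain $(R_j,R_{j+1})$ with stationary mean zero. Its partial sums are therefore within a constant of a martingale with bounded increments. By Azuma's inequality and the Borel-Cantelli lemma, the maximum in Lemma~\ref{smooth} over $J\subset J_k$ is a.s.\ $o(\sqrt k)$. With \eqref{window}, we get $E_\omega[h(R_{\tau^+(k)+1})]\to-\chi$ a.s.

This and its mirror image give $\rho^\pm=\chi\pm(h(R_1)+Q(\infty))$, which has mean $\chi\pm\eta(h)$. Theorem~\ref{th:SE}(1) now yields \eqref{FCLT} for a.e.\ $\omega$.

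\emph{Case $\env^2>0$.} We return to the averaged law and to the decomposition \eqref{MQ}. Let
\[
\Psi_n=\frac1n\sum_{x=1}^{n-1}Q_x(n).
\]
This is a centered function of the chains, and it is bounded in $L^4$.

Suppose that the quenched laws converge in probability to the law of $W$. Then the quenched law of $O_n(0,\epsilon)$ converges in probability to the law of $\epsilon^{-1}\int_0^\epsilon\ell$. By \eqref{L2} and \eqref{occ}, $E_\omega[V_0^n]/n$ converges in probability to a constant. It is bounded in $L^2$, so it converges in $L^{4/3}$. Hence
\begin{equation}\label{cov}
E[V_0^n\Psi_n]/n\to0 .
\end{equation}

On the other hand $V_0^n=n+\sum_{x=1}^{n-1}\xi_x^-(V_x^n)$, so
\[
\frac{E[V_0^n\Psi_n]}n=\frac1{n^2}\sum_{x,w=1}^{n-1}E[\xi_x^-(V_x^n)\,Q_w(n)].
\]
The terms with $w<x$ vanish by independence. For fixed $x$, the terms with $w>x$ add up to $E[(r^-(V_x^n)-\rho^-)\sum_{w>x}Q_w(n)]$. This is at most $Cn\|r^-(V_x^n)-\rho^-\|_2$ in absolute value, and by \eqref{RK} these bounds add up to $o(n^2)$.

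For the diagonal terms we condition on $V_x^n=v$ and write $\tau=\tau^-(v)\ge v$. By \eqref{MQ} and optional stopping,
\[
E[\xi^-(v)Q(n)]=-E[M(\tau)Q(n)]+O(\sqrt n)=-E\big[[Q]_{\tau\wedge n}\big]+O(\sqrt n)\le-\env^2\,(v\wedge n)+o(n),
\]
uniformly in $v$. Using \eqref{RK} once more,
\[
\limsup_{n\to\infty}\frac{E[V_0^n\Psi_n]}n\le-\env^2\int_0^1E\Big[\frac{\ell(s)}2\wedge1\Big]ds<0 .
\]
This contradicts \eqref{cov}.
\end{proof}

\appendix
\section{Proofs of facts about a single stack}

\begin{proof}[Proof of Lemma~\ref{stack}]
We use the Burkholder-Davis-Gundy inequality \cite{BDG72}. It states that if $\Phi$ is convex and increasing, $\Phi(0)=0$ and $\Phi(2u)\le c\Phi(u)$, then $E[\Phi(M^*(n))]\le C(c)E[\Phi([M]_n^{1/2})]$ for every martingale $M$ started at $0$.

(1) Let $\Phi(u)=u^4$ for $u\le1$ and $\Phi(u)=4u-3$ for $u\ge1$. Let $\Omega_n$ be the event that $|A(j)|\ge j/5$ for some $j\in[n,2n)$. By \eqref{MA}, on $\Omega_n$ either $M^*(2n)\ge n/10$ or $Y\ge n/C$. Hence
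\[
P(\Omega_n)\le CE\big[\Phi(\sqrt{Y/n})\big]\le CE\big[(Y/n)^2\wedge\sqrt{Y/n}\big].
\]
Now $N\ind{N>\Lambda}\le\sum2n\mathbf 1_{\Omega_n}$, where the sum is over $n=2^i>\Lambda/2$, $i\ge0$. Over the same range, $\sum(Y^2/n)\wedge\sqrt{Yn}\le CY(1\wedge Y/\Lambda)$. This proves the inequality. The last claim follows from $Y(1\wedge Y/\Lambda)\le Y\ind{Y>\sqrt\Lambda}+Y/\sqrt\Lambda$.

(2) Write $\tau=\tau^\pm(k)$ and $\xi=\xi^\pm(k)$, so that $\tau=2k+\xi$ and $|\xi|=|A(\tau)|$. The first case is then clear. If $|\xi|\ge k/2$, then $\tau\le5|A(\tau)|$, and so $\tau\le N$.

(3) The stopping time $\tau\le3k+N$ is integrable, and hence so is $[M]_\tau^{1/2}\le\sqrt{Y\tau}$. Taking $\Phi(u)=u$, we see that $M^*(\tau)$ is integrable. Thus $E[M(\tau)]=0$.

(4) Since $|A(j)|\le j$, \eqref{MA} gives $|A(j)|\le|M(j)|+j\wedge Y+\sqrt Yj^\kappa\le|M(j)|+2\sqrt{Yj}$. The moment bound follows from Doob's inequality. By the de la Vall\'ee Poussin theorem there is a $\Phi$ as above with $\Phi(u)/u^2\to\infty$ and $E[\Phi(\sqrt Y)]<\infty$. Then $E[\Phi(M^*(n)/\sqrt n)]$ is bounded in $n$, which gives the uniform integrability.
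\end{proof}

\begin{proof}[Proof of Lemma~\ref{ident}]
For each pair $1\le k,l\le n$, either the $l$-th right arrow comes before the $k$-th left arrow or it comes after it. Hence $\sum_{k\le n}(F^+(k)\wedge n)+\sum_{l\le n}(F^-(l)\wedge n)=n^2$. This can be rewritten as
\[
n+\sum_{k=1}^n\big(\xi^+(k)+\xi^-(k)\big)=\Delta_n,\qquad\text{where }\Delta_n=\sum_\pm\sum_{k=1}^n\big(\xi^\pm(k)-(n-k)\big)_+ .
\]
Therefore $E[\Delta_n]/n\to1+\rho^++\rho^-$. We show that this limit also equals $\sigma^2$.

By Lemma~\ref{stack}(2), $|\xi^\pm(k)|\le A^*(3n)\vee N$ for $k\le n$. So $\Delta_n\le2A^*(3n)^2+2nN$, and $\Delta_n/n$ is uniformly integrable.

Consider the event $\{A^*(3n)\vee N\le\Lambda\sqrt n\}$, whose probability is close to $1$ for large $\Lambda$. On it, only indices $k\ge n-\Lambda\sqrt n$ contribute to $\Delta_n$, and these satisfy $|\tau^\pm(k)-2n|\le3\Lambda\sqrt n$. Since $E[[M]_j]=\sigma^2j+o(j)$, Doob's inequality and \eqref{MA} give
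\[
\max_{|j-2n|\le3\Lambda\sqrt n}|A(j)-A(2n)|=o_P(\sqrt n).
\]
Thus $\xi^\pm(k)=\pm A(2n)+o_P(\sqrt n)$ uniformly over these $k$, and
\[
\Delta_n=\sum_{i\ge0}(|A(2n)|-i)_++o_P(n)=\tfrac12M(2n)^2+o_P(n).
\]
By uniform integrability, $E[\Delta_n]/n=E[M(2n)^2]/(2n)+o(1)\to\sigma^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{smooth}]
Let $b_j(l)$ be the $P_\omega$-probability that exactly $l$ of the first $j-1$ arrows point left, and put $\pi_j=b_j(k-1)$. Then
\[
P_\omega(\tau^+(k)=j)=(1-\omega(j))\pi_j,\qquad\pi_{j+1}-\pi_j=(1-\omega(j))\big(b_j(k-2)-b_j(k-1)\big).
\]
Each $b_j$ is log-concave, being a convolution of Bernoulli laws. So if $\pi_{j+1}<\pi_j$, then $b_j$ is non-decreasing on $(-\infty,k-1]$. This property is preserved under further convolution with Bernoulli laws, and hence $\pi$ is non-increasing from $j$ on. It follows that every level set $\{j:\pi_j>s\}$ is an interval.

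Moreover $\pi_j=0$ for $j<k$. For $j\ge k$, Fourier inversion gives $\pi_j\le C_\epsilon/\sqrt k$. The lemma now follows from
\[
\sum_{j\in J_0}(1-\omega(j))u_j\pi_j=\int_0^{C_\epsilon/\sqrt k}\sum_{j\in J_0:\,\pi_j>s}(1-\omega(j))u_j\,ds.\qedhere
\]
\end{proof}

\end{document}
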